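# Exact Recovery of Almost All Rows and Columns in Matrix Completion below the Coupon-Collector Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Completing every entry of a $\mu$-incoherent $n\times n$ matrix of rank $r$ takes order $\mu rn\log n$ random observations. We determine how much of the matrix can be recovered exactly from fewer. Each entry is observed with probability $d\mu r/n$, where $d$ may stay bounded as $n$ grows. A polynomial-time procedure returns the true entries outside a set of rows and columns whose expected proportion is at most $\exp\{-d+O(\kappa^2\log(\kappa\mu r+d))\}+n^{-3}$, where $\kappa$ bounds the condition number. In particular, for fixed $r,\mu,\kappa$, order $n$ observations suffice to recover 99% of the rows and columns without error. A matching lower bound identifies the minimax proportion as $\exp\{-(1+o(1))d\}$. For bounded $\kappa$, order $\mu rn\log(r/\varepsilon)$ observations are necessary and sufficient to lose at most a proportion $\varepsilon\le 1/(8\mu)$. Exactness at this budget forces the iteration to reuse one sparse sample, on which some rows are undetermined. The analysis rests on a one-step bound that holds for all data-dependent iterates in an average-error neighborhood and charges the exceptional rows to an exponentially small remainder.

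## 1 Introduction

The theory of exact matrix completion asks for every entry of a low-rank matrix. Candès and Tao (2010) showed that this requires order $\mu rn\log n$ observations, and nuclear norm minimization is now known to attain that order (Hariri, 2026; Yan et al., 2026). The logarithm is a coupon-collector effect: with fewer observations, some row is undersampled. This obstruction concerns the worst row and says nothing about the others. Yet the algorithmic guarantees available with $O(n)$ observations are only approximate (Keshavan et al., 2010; Gamarnik et al., 2017). We ask whether an efficient algorithm can return nearly all entries exactly in this regime, and how many rows and columns it must give up.

We answer both questions. Let the sampling probability be $p=d\mu r/n$. Once $d$ exceeds a constant multiple of $\kappa^2\log(2\kappa\mu r)$, a level that does not involve $n$, our procedure recovers a submatrix containing almost all rows and columns. The proportion it gives up decays as $e^{-d}$ to first order in the exponent, and no estimator does better in the minimax sense.

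### 1.1 Contributions and proof strategy

*Uniform contraction on a reused sample.* A fresh batch of order $\mu rn$ entries reduces the error by a constant factor, so a bounded number of batches cannot give exact values. We therefore iterate indefinitely on one sparse bipartite graph. Theorem 3.2 shows that one update halves the error of every iterate in a Frobenius neighborhood of the truth. Individual rows of the iterate may be entirely wrong. Such rows are few, so they span few edges, and their effect can be bounded in aggregate.

*An exponentially small exceptional set.* Whether a row is determined by its observations depends on the unknown column factors. The algorithm tests this with its current estimate and deletes the rows and columns that fail. Over infinitely many updates, the deletions are bounded by one random remainder, which depends only on the graph and the true matrix, plus a multiple of the initial squared error. With a reliable initializer, this gives an unconditional risk bound (Theorem 3.3).

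*A matching benchmark.* Theorems 4.1 and 4.2 show that the exponent is minimax optimal. Corollary 4.3 gives the optimal order of the sample size for well-conditioned matrices.

The plan of the proof is taken from Liu, Wang and Yue (2026), who analyze variational EM for sparse block models. They bound one update uniformly over an average-loss neighborhood, count large vertex perturbations in aggregate, and retain a common remainder with exponentially small expectation. Their labels are discrete and their number of classes is fixed. Here the unknowns are continuous, the rank may grow, and the error on retained vertices must be driven to zero.

### 1.2 Comparison with existing theory

Exact completion was introduced by Candès and Recht (2009). Ding and Chen (2020) obtained the sample size $O(\mu rn\log(\mu r)\log n)$, and Hariri (2026) and Yan et al. (2026) removed the factor $\log(\mu r)$. These results need no bound on the condition number, but they require $d\gtrsim\log n$.

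Below that level, Keshavan et al. (2010) obtain a root mean square error that decays polynomially in $d$. For bounded rank and condition number, Gamarnik et al. (2017) obtain Frobenius accuracy $\varepsilon$ from $O(n\log^2(1/\varepsilon))$ entries sampled along random regular graphs. In both cases a fixed budget gives a fixed accuracy.

The closest result is the partial completion theorem of Kelner et al. (2023). It recovers most rows and columns to high accuracy and needs no incoherence, but its sample size has factors that grow with $n$ and with the required accuracy. Our sample size has neither factor, and we identify the optimal exceptional proportion. Singer and Cucuringu (2010) and Király et al. (2015) study which entries are algebraically determined by a sampling pattern. In rank one, nonzero values can be propagated along a connected component. For $r\ge2$, we know of no earlier polynomial-time method that recovers a positive fraction of a general incoherent matrix exactly from $O(n)$ uniformly sampled entries.

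Several components are established methods. The tangent-space steps are those of Riemannian and Gauss–Newton completion (Wei et al., 2020; Zilber and Nadler, 2022). Peeling to a core goes back to Alon and Kahale (1997), and the separation of light and heavy coordinates is in the spirit of Feige and Ofek (2005). The initializer uses Grothendieck's inequality as in Guédon and Vershynin (2016), and a Gaussian comparison due to van Handel (2017). The lower bound adapts the block construction of Candès and Tao (2010).

Sections 2–4 give the model, the algorithm and the guarantees. Section 5 states the main estimates, and Section 6 treats computation. The proofs are in Sections A–G of the supplementary material below.

## 2 Model and Algorithm

### 2.1 A sparsely observed low-rank matrix

Let $M=U\Sigma V^\top\in\mathbb R^{n\times n}$ be a fixed matrix of rank $r$, with $U,V\in\mathbb R^{n\times r}$ having orthonormal columns. We regard the rows $U_i,V_j$ as vectors in $\mathbb R^r$. Each entry is observed independently with probability $p$.

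**Assumption 1 (Incoherence).** $\|U_i\|^2,\|V_j\|^2\le\nu:=\mu r/n\le1$ for all $i,j$.

**Assumption 2 (Conditioning).** The nonzero singular values of $M$ lie in $[1,\kappa]$.

The lower value $1$ is a normalization. The algorithm is given $r,\mu,\kappa,p$. Put $d=p/\nu$. Let $L,C_0,C_1$ be sufficiently large absolute constants, chosen in this order, and define

$$
\Lambda=C_0\kappa\mu r+d,\quad \zeta=\Lambda^{-10^8},\quad \omega=4\kappa^2\nu,\quad q=L\kappa^2\nu\log\Lambda,\quad D=nq,
$$

$$
N=\lceil\log_2(4\Lambda/\zeta^2)\rceil,\qquad p_0=2q+512\,\omega N,\qquad d_0=p_0/\nu=O(\kappa^2\log\Lambda).
$$

We use the consequences

$$
4/n\le\omega\le\Lambda^2/n,\qquad 1\le D\le\Lambda^3,\qquad \omega/q\le4/L. \tag{2.1}
$$

**Assumption 3 (Sparse regime).** $d\ge d_0$ and $n\ge\Lambda^{C_1}$.

**Remark (Scope of Assumption 3).** The first inequality holds once $d\ge C\kappa^2\log(2\kappa\mu r)$ for a large absolute $C$. If the second fails, then $\log\Lambda\gtrsim\log n$. A budget of order $d_0$ then already falls under the exact completion theorems cited above.

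Identify rows and columns with the $2n$ vertices of a bipartite graph. For a vertex set $\mathcal A=I\sqcup J$, let $X_{\mathcal A}$ be $X$ with all entries outside $I\times J$ set to zero. For a set $E$ of entries, $P_E$ sets all other entries to zero.

### 2.2 Row-and-column loss

We count the rows and columns that must be discarded before the estimate has no error:

$$
R(\widehat M,M)=\frac1n\min\{|\mathcal A^c|:\widehat M_{\mathcal A}=M_{\mathcal A}\}\in[0,1].
$$

An arbitrarily accurate approximation can have loss $1$, so bounds on the mean square error do not control $R$.

### 2.3 Rowwise information

Suppose that an oracle reveals $V$. Row $i$ is then determined when the vectors $V_j$ at its observed positions span $\mathbb R^r$.

**Lemma 2.1 (Oracle failure).** *Suppose $\sum_{j\in J}V_jV_j^\top\succeq\lambda I$. Select each $j\in J$ independently with probability $p'$. The selected vectors fail to span $\mathbb R^r$ with probability at most $re^{-\lambda p'/\nu}$.*

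Thus $d=p/\nu$ is the natural exponent. The difficulty is to reach it without the oracle.

### 2.4 Initialization and refinement with deletion

The observations can be split into independent Bernoulli samples whose rates sum to at most $p$. To do so, add a further independent sample so that the union has rate $p$, and draw the samples from their conditional law given the union. We use $\Omega_0$ and $G$ of rate $q$, samples $\Omega_1,\dots,\Omega_N$ of rate $512\omega$, and a last sample $\Omega'$ of rate $p-p_0$.

Let $\mathcal K(\mathcal A)$ be the convex set of matrices supported on $I\times J$ whose rows and columns have norm at most $\kappa\sqrt\nu$. It contains $M_{\mathcal A}$. Write $\mathcal K$ when $\mathcal A$ contains all vertices, and write $\Pi$ for Frobenius projection onto a convex set.

For a matrix $X$, let $\bar X=\widehat U\widehat\Sigma\widehat V^\top$ be its best rank-$r$ approximation, and let

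$$
\mathcal T(X)=\{A\widehat V^\top+\widehat UB^\top:A,B\in\mathbb R^{n\times r}\}.
$$

For a vertex $x$, let $w_x$ be the corresponding row of $\widehat U$ or $\widehat V$, and $w_x^*$ the corresponding row of $U$ or $V$.

The initializer uses a norm that tests only flat vectors. Let $\mathcal F=\{u\in\mathbb R^n:\|u\|\le1,\ \|u\|_\infty\le\Lambda/\sqrt n\}$, and define

$$
\|W\|_\flat=\max\Big\{\sum_{i,j}W_{ij}\langle a_i,b_j\rangle:\ a_i,b_j\in\mathbb R^{2n},\ (\|a_i\|)_i\in\mathcal F,\ (\|b_j\|)_j\in\mathcal F\Big\},
$$

$$
\mathcal C=\{X\in\mathcal K:\|X-q^{-1}P_{\Omega_0}M\|_\flat\le1/64\}.
$$

A *state* is a pair $(\mathcal A,X)$ with $X\in\mathcal K(\mathcal A)$. Its error is $e=\|X-M_{\mathcal A}\|_F$. It is *good* if $|\mathcal A^c|\le\zeta n$ and $e\le\zeta^2$. An *update* maps $(\mathcal A,X)$ to $(\mathcal A^+,X^+)$ as follows.

1. Compute the vectors $w_x$ of $X$. An active vertex $x$ *passes* if its degree in $G$ is at most $2D$ and

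$$
\tfrac12I\preceq\frac1q\sum_{y\sim x,\ y\text{ active}}w_yw_y^\top\preceq2I. \tag{2.2}
$$

2. Starting with active set $\mathcal A$, delete failing vertices one at a time until all remaining vertices pass. Call the result $\mathcal A^+$.
3. Choose $Z\in\mathcal T(X)$ minimizing $\|P_{G[\mathcal A^+]}(Z-M)\|_F$, and set $X^+=\Pi_{\mathcal K(\mathcal A^+)}Z$.

**Algorithm 1 (Completion with deletion).**

1. Set $Y_0=\Pi_{\mathcal C}0$. For $k=1,\dots,N$, set
$$
Y_k=\Pi_{\mathcal C}\big\{\bar Y_{k-1}+(512\omega)^{-1}P_{\mathcal T(Y_{k-1})}P_{\Omega_k}(M-\bar Y_{k-1})\big\}.
$$
2. Start from $X_0=Y_N$ with all vertices active. Iterate the update on the same graph $G$, obtaining states $(\mathcal A_t,X_t)$ with limit $(I\sqcup J,X_\infty)$.
3. Factor $X_\infty=FF'^\top$ with $r$ columns. For each $i\notin I$, if the vectors $F'_j$ with $j\in J$ and $(i,j)\in\Omega'$ span $\mathbb R^r$, solve the corresponding equations $\langle F_i,F'_j\rangle=M_{ij}$ for $F_i$. Treat the columns $j\notin J$ in the same way.
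4. Return $\widehat M=FF'^\top$ and the list of unsolved rows and columns.

If a step is undefined, the algorithm returns zero. Section 6 replaces the limit in step 2 by finitely many updates.

## 3 Statistical Guarantees for the Iterates

Assumptions 1–3 hold throughout this section. The first theorem enters the neighborhood, the second contracts inside it, and the third averages over all samples.

**Theorem 3.1 (Initialization enters the basin).** *With probability at least $1-n^{-4}$, we have $X_0\in\mathcal K$ and $\|X_0-M\|_F\le\zeta^2$.*

**Remark (Why the error is averaged).** The theorem gives no useful bound on individual rows. For fixed $d$, a positive proportion of the rows have no observations at all.

To state the remainder, define

$$
\mathcal B=\Big\{x:\ \deg_G(x)>2D\ \text{ or }\ \Big\|\frac1q\sum_{y\sim x}w_y^*w_y^{*\top}-I\Big\|_{\rm op}>0.1\Big\}.
$$

**Theorem 3.2 (Uniform local contraction).** *There is an event $\mathcal E$, depending only on $G$ and $M$, of probability at least $1-2n^{-4}$, on which the following hold.*

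*(i) Every good state whose update has $|(\mathcal A^+)^c|\le\zeta n$ satisfies $e^+\le e/2$.*

*(ii) Every trajectory started with all vertices active and $e_0\le\zeta^2$ satisfies, for all $t$,*

$$
e_t\le2^{-t}e_0,\qquad|\mathcal A_t^c|\le2|\mathcal B|+10^6ne_0^2\le\zeta n. \tag{3.1}
$$

**Remark (The role of the remainder).** The contraction has no additive term, which is why the limit is exact. The remainder appears instead in the number of deleted vertices.

**Theorem 3.3 (Exact submatrix and expected risk).** *With probability at least $1-n^{-3}$, step 2 recovers $M$ exactly on $I\times J$, with $|I^c|+|J^c|\le\zeta n$, and the output is correct outside the listed rows and columns. Moreover,*

$$
\mathbb E R(\widehat M,M)\le e^{-(d-d_0)}+n^{-3}. \tag{3.2}
$$

The exponent $d$ describes the worst incoherent matrix. The same algorithm does better when the factors are in general position.

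**Corollary 3.4 (General position).** *If every $r$ rows of $U$, and every $r$ rows of $V$, are linearly independent, then*

$$
\mathbb E R(\widehat M,M)\le\mathbb P\{\operatorname{Bin}(\lceil(1-\zeta)n\rceil,\,p-p_0)<r\}+n^{-3}.
$$

*For fixed $r,\mu,\kappa$ and $np\to\infty$ with $np\le2\log n$, this is at most $\exp\{-(1-o(1))np\}$.*

## 4 Statistical Optimality of the Recovery Procedure

Let $\mathfrak R^*=\inf_{\widehat M}\sup_M\mathbb E R(\widehat M,M)$. The supremum is over matrices satisfying Assumptions 1 and 2, and the infimum is over all estimators, efficient or not. In this section $\mu\ge2$ and $\kappa\ge2$.

**Theorem 4.1 (Lower bound).** *For every $p$,*

$$
\mathfrak R^*\ge\tfrac14\min\{r(1-p)^{\lceil1/\nu\rceil},\,1/\mu\}.
$$

**Theorem 4.2 (Minimax exponent).** *Along any sequence with $\kappa^2\log(\kappa\mu r)=o(d)$ and $d\le2\log n$,*

$$
\mathfrak R^*=\exp\{-(1+o(1))d\},
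$$

*and Algorithm 1 attains this exponent.*

**Corollary 4.3 (Optimal sample size).** *Fix $\kappa$. There is a constant $C(\kappa)$ such that, for $\varepsilon\le1/(8\mu)$ and $n\ge(r/\varepsilon)^{C(\kappa)}$, the least expected number of observations giving $\mathfrak R^*\le\varepsilon$ is of order $\mu rn\log(r/\varepsilon)$. Algorithm 1 attains this order.*

**Remark (Why $1/\mu$ appears).** The matrices used in the lower bound have about $n/\mu$ nonzero columns. An estimator allowed to discard that many columns need not estimate them.

## 5 Mechanism of the Proof

For bounded $d$, high-degree rows make the operator norm of the sampling noise unbounded. They have little effect on flat vectors, which suffice for initialization.

**Lemma 5.1 (Flat noise bound).** *With probability at least $1-e^{-n^{1/4}}$, we have $M\in\mathcal C$.*

The refinement needs three properties of the reused graph.

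**Lemma 5.2 (A uniform graph event).** *With probability at least $1-2n^{-4}$, the following event $\mathcal E$ holds.*

*(G1) Every set $S$ of at most $\Lambda^{-10}n$ vertices spans at most $2|S|$ edges.*

*(G2) $\sum_{x\in\mathcal B}(1+\deg_Gx)\le\zeta^2n$.*

*(G3) Every $Z\in\mathcal T(M)$ with $\|Z\|_{\max}\le\Lambda^{10^7}\|Z\|_F/n$ satisfies $\|P_GZ\|_F\ge\sqrt q\,\|Z\|_F/40$.*

By (G1), each subgraph of such a set $S$ has a vertex of degree at most four. Removing these vertices successively orients the edges inside $S$ with out-degree at most four.

In the next two lemmas, $\mathcal E$ holds, $(\mathcal A,X)$ is any good state, and its update has $|(\mathcal A^+)^c|\le\zeta n$.

**Lemma 5.3 (Uniform injectivity).** *Every $Z\in\mathcal T(X)$ satisfies $\|P_{G[\mathcal A^+]}Z\|_F\ge\sqrt q\,\|Z_{\mathcal A^+}\|_F/100$.*

Delocalized tangent directions are covered by (G3). Localized ones are covered by the test (2.2) and the orientation. The orientation also controls the linearization error.

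**Lemma 5.4 (Aggregate second-order error).** *The matrix $Q=M_{\mathcal A}-P_{\mathcal T(X)}M_{\mathcal A}$ satisfies*

$$
\|Q\|_F\le9e^2,\qquad\|P_{G[\mathcal A^+]}Q\|_F\le18\sqrt\omega\,e.
$$

**Remark (Dependence on the rank).** The second bound contains $\omega$, while the bound in Lemma 5.3 contains $q$. Their ratio is small as soon as $q$ is a large multiple of $\kappa^2\mu r/n$. This keeps the sample size nearly linear in $r$.

It remains to control the deletions.

**Lemma 5.5 (Causes of deletion).** *For each good state there is a set $S$ with $|S|\le8\cdot10^4ne^2$ and the following property. Each vertex deleted in the update either lies in $\mathcal B$ or has at least eight neighbors that lie in $S$ or are already inactive.*

The sizes of these sets are summable along a trajectory, and (G1) prevents a small set from starting a large cascade.

## 6 Computational Complexity

We count singular value decompositions, least-squares problems and semidefinite programs of polynomial size as primitive steps. The norm $\|\cdot\|_\flat$ is the value of a semidefinite program, so projection onto $\mathcal C$ is one as well.

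**Proposition 6.1 (Cost).** *Initialization takes $O(\log\Lambda)$ primitive steps, and each update takes polynomially many. On the event of Theorem 3.3, $t$ updates give Frobenius error at most $2^{-t}$ on $\mathcal A_t$. If the entries of $M$ are known to be multiples of $2^{-B}$, then $B$ updates followed by rounding may replace the limit in step 2, with the same guarantees.*

## 7 Discussion

The factor $\log n$ in matrix completion is needed only for the last few rows. Each additional $\mu rn$ observations reduce the minimax proportion of lost rows and columns by a factor of about $\mathrm e$, and an efficient procedure attains this rate.

The guarantees have limits. The initial cost $d_0$ contains $\kappa^2$, so the sample size is shown to be optimal only for bounded $\kappa$. The exponent is sharp only when $\kappa^2\log(\kappa\mu r)=o(d)$. The observations are noiseless, and $r,\mu,\kappa$ are inputs. The absolute constants are very large, and no claim is made about practical performance.

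## Supplementary Material

### A Preliminaries

Below, $c$ and $C$ are absolute constants that do not depend on $L,C_0,C_1$. An event is *very likely* if it fails with probability at most $e^{-n^{1/4}}$. Besides the scalar inequalities of Chernoff, Bernstein and Freedman, we use four standard results.

**(T1) Talagrand's inequality** (Klein and Rio, 2005). Let $f=\sup_\alpha\sum_k\alpha_k(\delta_k-\mathbb E\delta_k)$, with independent Bernoulli $\delta_k$ and a compact set of coefficient vectors. Suppose $|\alpha_k|\le B$ and each sum has variance at most $s^2$. Then

$$
\mathbb P\{f>2\mathbb Ef+C(s\sqrt t+Bt)\}\le e^{-t}.
$$

By Assumption 3, if $B,s\le\Lambda^2/\sqrt n$, then $f\le2\mathbb Ef+\zeta^2/4$ is very likely.

**(T2) Matrix Chernoff bounds** (Tropp, 2012). Let $H$ be a sum of independent positive semidefinite $k\times k$ matrices of norm at most $B$. If $\mathbb EH\succeq\lambda I$, then for $\theta>0$,

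$$
\mathbb E\operatorname{tr}e^{-\theta H/B}\le k\exp\{-(1-e^{-\theta})\lambda/B\}.
$$

If $\mathbb EH=I$, then $\mathbb P\{\|H-I\|_{\rm op}>0.1\}\le2ke^{-c/B}$.

**(T3) Grothendieck's inequality.** For any matrix $W$ and unit vectors $a_i,b_j$, the sum $\sum W_{ij}\langle a_i,b_j\rangle$ is at most twice the maximum of $\sum W_{ij}s_it_j$ over signs $s_i,t_j$.

**(T4) Sudakov–Fernique inequality.** Of two centered Gaussian processes on the same index set, the one with larger mean square increments has the larger expected supremum.

**Proof of Lemma 2.1.** Apply (T2) to the sum of the selected $V_jV_j^\top$, with $B=\nu$. A singular $H$ has $\operatorname{tr}e^{-\theta H/B}\ge1$. Let $\theta\to\infty$. ∎

**Lemma A.1.** *Let $X\in\mathcal K$. Let $M'$ have rank $r$, with $\sigma_r(M')\ge3/4$ and $\|X-M'\|_{\rm op}\le1/4$. Then $\sigma_r(X)\ge1/2$ and $\|w_x\|^2\le\omega$ for all $x$. In both the operator and Frobenius norms,*

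$$
\|(I-\widehat U\widehat U^\top)M'\|,\ \|M'(I-\widehat V\widehat V^\top)\|\ \le\ \|M'-\bar X\|\ \le\ 2\|M'-X\|.
$$

*Proof.* Weyl's inequality gives $\sigma_r(X)\ge1/2$. The bound on $w_x$ follows from $\widehat U=X\widehat V\widehat\Sigma^{-1}$ and its transposed counterpart. The two projections annihilate $\bar X$, and $\|X-\bar X\|\le\|X-M'\|$. ∎

**Lemma A.2.** *A good state satisfies the hypotheses of Lemma A.1 with $M'=M_{\mathcal A}$. There are $r\times r$ matrices $H_1,H_2$, with singular values in $[0.99,1.01]$, such that the rows $\bar w_x$ of $\bar U=UH_1$ and $\bar V=VH_2$ satisfy*

$$
\sum_{x\in\mathcal A}\|w_x-\bar w_x\|^2\le8e^2\le\zeta^2.
$$

*Proof.* Let $U_I$ be $U$ with its inactive rows set to zero. Then $(1-\zeta\mu r)I\preceq U_I^\top U_I\preceq I$, and likewise for $V_J$. Hence $\sigma_r(M_{\mathcal A})\ge3/4$.

Write $\widehat U=U_IH_1+E$ with $U_I^\top E=0$. Since $\widehat U=X\widehat V\widehat\Sigma^{-1}$, the matrix $E$ is an orthogonal projection of $(X-M_{\mathcal A})\widehat V\widehat\Sigma^{-1}$. Thus $\|E\|_F\le2e$. The identity $I=H_1^\top U_I^\top U_IH_1+E^\top E$ bounds the singular values of $H_1$. The columns are treated in the same way. ∎

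### B Initialization

**Lemma B.1.** *Suppose that all row and column sums of $(b_{ij}^2)$ are at most $\sigma^2$. For independent standard Gaussians $g_{ij}$,*

$$
\mathbb E\sup_{u,v\in\mathcal F}\sum_{i,j}g_{ij}b_{ij}u_iv_j\le C\sigma\sqrt{\log\Lambda}.
$$

*Proof.* We adapt the comparison of van Handel (2017). Put $s_i=(\sum_jb_{ij}^2v_j^2)^{1/2}$ and $t_j=(\sum_ib_{ij}^2u_i^2)^{1/2}$, so that $\|s\|,\|t\|\le\sigma$. Primes refer to a second pair $(u',v')$, and products of vectors are entrywise. Since

$$
2(u_iv_j-u_i'v_j')=(u_i-u_i')(v_j+v_j')+(u_i+u_i')(v_j-v_j'),
$$

the mean square increment of the process is at most

$$
\tfrac12\|(u-u')(s+s')\|^2+\tfrac12\|(v-v')(t+t')\|^2.
$$

The vectors $\alpha=(u-u')(s+s')$ and $\beta=(u+u')(s-s')$ sum to $2(us-u's')$. Therefore $\|\alpha\|^2\le4\|us-u's'\|^2-2\langle\alpha,\beta\rangle$. Also

$$
2|\langle\alpha,\beta\rangle|=2\Big|\sum_{i,j}b_{ij}^2(u_i^2-u_i'^2)(v_j^2-v_j'^2)\Big|\le\sigma^2\big(\|u^2-u'^2\|^2+\|v^2-v'^2\|^2\big).
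$$

The same bounds apply to the second term. So the increments are dominated by those of

$$
\sqrt2\langle g,us\rangle+\sqrt2\langle g',vt\rangle+\sigma\langle h,u^2\rangle+\sigma\langle h',v^2\rangle,
$$

where $g,g',h,h'$ are independent standard Gaussian vectors. By Cauchy–Schwarz, each term is at most $\sqrt2\sigma$ times an expression of the form $(\sum_ig_i^2u_i^2)^{1/2}$. For $u\in\mathcal F$,

$$
\sum_ig_i^2u_i^2\le8\log\Lambda+\frac{\Lambda^2}n\sum_i(g_i^2-8\log\Lambda)_+.
$$

The right side has expectation at most $C\log\Lambda$. Apply (T4). ∎

**Proof of Lemma 5.1.** Let $f=\sup_{u,v\in\mathcal F}u^\top(q^{-1}P_{\Omega_0}M-M)v$. By (T3), it suffices to show $f\le1/128$. Let $\delta_{ij}$ be the indicators of $\Omega_0$, and put $b_{ij}=\delta_{ij}|M_{ij}|/q$. Gaussian symmetrization gives

$$
\mathbb Ef\le C\,\mathbb E\sup_{u,v\in\mathcal F}\sum g_{ij}b_{ij}u_iv_j.
$$

Put $\sigma^2=\kappa^2\nu/q=1/(L\log\Lambda)$. Each row or column sum of $(b_{ij}^2)$ has mean at most $\sigma^2$. Its terms are at most $\sigma^4$, because $|M_{ij}|\le\kappa\nu$. By Chernoff's inequality, it exceeds $2\sigma^2$ with probability at most $\Lambda^{-L/3}$. Call the row or column exceptional in that case.

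Each row or column sum of $(b_{ij})$ has $L^2$ norm at most $\sqrt2D\kappa\nu/q\le\Lambda$. Since $|u_iv_j|\le\Lambda^2/n$, Cauchy–Schwarz bounds the expected contribution of the exceptional rows and columns by $C\Lambda^{3-L/6}$. Conditionally on $\Omega_0$, Lemma B.1 bounds that of the remaining entries by $C/\sqrt L$. Thus $\mathbb Ef\le1/512$ for large $L$.

In (T1) we may take $B=\Lambda^2/n$. The variances are at most $(\Lambda^2/n)^2\|M\|_F^2/q\le\Lambda^4/n$. The claim follows. ∎

**Proof of Theorem 3.1.** Suppose $M\in\mathcal C$. We first show that every $Y\in\mathcal C$ satisfies $\|Y-M\|_{\rm op}\le1/32$. Otherwise, the leading singular vectors of $Y-M$ have entries at most $64\kappa\sqrt\nu\le\Lambda/\sqrt n$, since its rows and columns have norm at most $2\kappa\sqrt\nu$. They then belong to $\mathcal F$, which contradicts $\|Y-M\|_\flat\le1/32$.

Condition on the samples used before step $k$. Put $Y=Y_{k-1}$, $\mathcal T=\mathcal T(Y)$, $\epsilon=\|Y-M\|_F$ and $q'=512\omega$. Projection onto $\mathcal C$ does not increase the distance to $M$, so

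$$
\|Y_k-M\|_F\le\|P_{\mathcal T^\perp}M\|_F+f,\qquad f=\|P_{\mathcal T}(q'^{-1}P_{\Omega_k}-\mathrm{Id})(M-\bar Y)\|_F.
$$

By Lemma A.1 and $\sigma_r(M)\ge1$,

$$
\|P_{\mathcal T^\perp}M\|_F\le\|(I-\widehat U\widehat U^\top)M\|_F\,\|V^\top(I-\widehat V\widehat V^\top)\|_{\rm op}\le2\epsilon\cdot\tfrac2{32}=\epsilon/8.
$$

The projection onto $\mathcal T$ of any coordinate matrix has squared norm at most $2\omega$. Hence $\mathbb Ef^2\le(2\omega/q')(2\epsilon)^2=\epsilon^2/64$.

Now write $f$ as a supremum over unit $Z\in\mathcal T$. We have $|Z_{ij}|\le\sqrt{2\omega}$ and $|(M-\bar Y)_{ij}|\le3\kappa\omega$. So (T1) applies with $B=s=\kappa\sqrt\omega\le\Lambda^2/\sqrt n$, and very likely

$$
\|Y_k-M\|_F\le\epsilon/2+\zeta^2/4.
$$

Finally, $\|Y_0-M\|_F\le2\kappa\sqrt{\mu r}\le2\Lambda$. The choice of $N$ and a union bound finish the proof. ∎

### C The graph event

**Proof of Lemma 5.2.** *(G1).* A violating set has size $s\ge9$, because the graph is bipartite. A union bound gives probability at most

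$$
\sum_{9\le s\le\Lambda^{-10}n}\binom{2n}s\binom{\lfloor s^2/4\rfloor}{2s}q^{2s}\le\sum_{9\le s\le\Lambda^{-10}n}(\Lambda^6s/n)^s\le n^{-4}.
$$

In the last sum, the terms with $s\le n^{1/4}$ are at most $n^{-s/2}$, and the others are at most $\Lambda^{-4s}$.

*(G2).* By Chernoff's inequality and (T2),

$$
\mathbb P(x\in\mathcal B)\le e^{-D/3}+2re^{-cq/\nu}\le\Lambda^{2-cL}.
$$

By Cauchy–Schwarz, $(1+\deg x)\mathbf 1\{x\in\mathcal B\}$ has mean at most $\zeta^2/4$ for large $L$. These variables have subexponential norm at most $CD$, and they are independent within each side of the graph. By Bernstein's inequality, (G2) fails with probability at most $2\exp(-cn\zeta^4/D^2)$.

*(G3).* Put $b=10^7$, and call $Z\in\mathcal T(M)$ *flat* if $\|Z\|_F=1$ and $\|Z\|_{\max}\le\Lambda^b/n$. Couple $G$ so that it contains two independent samples $G_1,G_2$ of rate $q/2$. The first will handle all directions far from a small subspace, and the second will handle those near it.

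On $\mathcal T(M)$, consider the operator $H=(2/q)P_{\mathcal T(M)}P_{G_1}P_{\mathcal T(M)}$. It has mean $I$ and is a sum of independent rank-one terms of norm at most $4\nu/q$. Let $\mathcal V$ be the span of its eigenvectors with eigenvalues at most $1/2$. By (T2) with $\theta=1$,

$$
\mathbb E\dim\mathcal V\le2nr\,e^{-q/(32\nu)}\le\zeta^2n/2.
$$

Changing one indicator changes $\dim\mathcal V$ by at most one. The associated Doob martingale has increments at most one and predictable variation at most $nD$. By Freedman's inequality, $\dim\mathcal V\le\zeta^2n$ is very likely. Fix such a $G_1$.

If a flat $Z$ is at distance more than $1/20$ from $\mathcal V$, then $\langle Z,HZ\rangle\ge1/800$. This gives $\|P_GZ\|_F^2\ge q/1600$, as required.

For the remaining flat matrices, cover the unit ball of $\mathcal V$ by at most $41^{\dim\mathcal V}$ balls of radius $1/20$. For each ball, choose one of these matrices whose projection lies in it, if there is one. Each remaining $Z$ is then within $3/20$ of a chosen flat matrix $Z_0$. By Chernoff's inequality,

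$$
\mathbb P\{\|P_{G_2}Z_0\|_F^2<q/4\}\le\exp\{-nD\Lambda^{-2b}/16\}.
$$

Since $\zeta^2$ is far smaller than $\Lambda^{-2b}$, it is very likely that $\|P_{G_2}Z_0\|_F\ge\sqrt q/2$ for all chosen $Z_0$.

Write $Z-Z_0=AV^\top+UB^\top$ with $U^\top A=0$. Then $\|A\|_F^2+\|B\|_F^2=\|Z-Z_0\|_F^2\le9/400$. The edges avoiding $\mathcal B$ contribute at most $2.2q\cdot9/400$ to $\|P_G(Z-Z_0)\|_F^2$, by the definition of $\mathcal B$. On (G2), the other edges contribute at most $\zeta^2n\cdot4\Lambda^{2b}/n^2\le q/100$. The total is at most $q/16$. Therefore $\|P_GZ\|_F\ge\sqrt q/2-\sqrt q/4$. ∎

### D Uniform injectivity

**Proof of Lemma 5.3.** In this proof, set $w_x=0$ for $x\notin\mathcal A^+$, and modify $\widehat U,\widehat V$ accordingly. Write $Z_{\mathcal A^+}=A\widehat V^\top+\widehat UB^\top$, with $A,B$ supported on $\mathcal A^+$. Moving the projection of $A$ onto the column space of $\widehat U$ into the second term, we may assume $\widehat U^\top A=0$.

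Let $z=(z_x)$ list the rows of $A$ and $B$. Then $\|Z_{\mathcal A^+}\|_F\le\|z\|$, and we may assume $\|z\|=1$. For an edge $xy$ of $G[\mathcal A^+]$, put

$$
(\mathcal Lz)_{xy}=\langle z_x,w_y\rangle+\langle w_x,z_y\rangle.
$$

We must prove $\|\mathcal Lz\|\ge\sqrt q/100$. By (2.2), $\|\mathcal Lz'\|\le2\sqrt q\|z'\|$ for every $z'$ supported on $\mathcal A^+$.

Put $\theta_k=\Lambda^{10k}/n$. For some $1\le k\le10^6$, the vertices with $\theta_k<\|z_x\|^2\le\theta_{k+1}$ carry squared norm at most $10^{-6}$. Split $z=z^{\rm l}+z^{\rm m}+z^{\rm h}$ into the parts below, inside and above this band. Then

$$
\|\mathcal Lz^{\rm m}\|\le\sqrt q/500. \tag{D.1}
$$

The support $S$ of $z^{\rm h}$ has $|S|\le1/\theta_{k+1}\le\Lambda^{-10}n$. It meets at most $2D/\theta_{k+1}$ edges of $G$.

*Case 1: $\|z^{\rm h}\|^2\ge1/3$.* Orient the edges inside $S$ with out-degree at most four. For an edge $x\to y$, put $\alpha=\langle z_x,w_y\rangle$ and $\beta=\langle w_x,z_y\rangle$, and use

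$$
(\alpha+\beta)^2\ge\tfrac12(\alpha^2+\beta^2)-\tfrac32\alpha^2,\qquad\alpha^2\le\omega\|z_x\|^2.
$$

An edge leaving $S$ contributes a single square. Summing and applying (2.2) gives

$$
\|\mathcal Lz^{\rm h}\|^2\ge(q/4-6\omega)\|z^{\rm h}\|^2\ge q/16.
$$

This vector is supported on the edges meeting $S$. On those edges, $\mathcal Lz^{\rm l}$ has squared norm at most $2D\omega\theta_k/\theta_{k+1}\le2q\Lambda^{-7}$. Together with (D.1), this proves the claim.

*Case 2: $\|z^{\rm h}\|^2<1/3$.* Then $\|z^{\rm l}\|^2\ge1/2$. With the matrices of Lemma A.2, define

$$
\bar Z=A^{\rm l}\bar V^\top+\bar U(B^{\rm l})^\top\in\mathcal T(M).
$$

Since $\widehat U^\top A=0$, and $A-A^{\rm l}$ has at most $1/\theta_k$ nonzero rows,

$$
\|\bar U^\top A^{\rm l}\|_F\le\zeta+\|\widehat U^\top(A-A^{\rm l})\|_F\le\zeta+\sqrt{\omega/\theta_k}\le\zeta+\Lambda^{-4}.
$$

The inner product of the two terms of $\bar Z$ is at most $1.01$ times this quantity in absolute value. Hence $\|\bar Z\|_F\ge1/2$. Also $\bar Z_{ij}^2\le5\nu\theta_k$. So (G3) applies and gives $\|P_G\bar Z\|_F\ge\sqrt q/80$.

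We compare $P_G\bar Z$ with the restriction of $\mathcal Lz^{\rm l}$ to the edges of $G[\mathcal A^+\setminus S]$. There are three discrepancies.

- On edges meeting $S$, the squared norm of $\bar Z$ is at most $10D\nu\theta_k/\theta_{k+1}\le10q\Lambda^{-7}$.
- By (G2), at most $3D\zeta n$ edges meet $(\mathcal A^+)^c$. On them, the squared norm of $\bar Z$ is at most $15D\zeta n\nu\theta_k\le q\Lambda^{-7}$.
- On $G[\mathcal A^+]$, the difference $\bar Z-\mathcal Lz^{\rm l}$ has squared norm at most $4D\theta_k\sum_{x\in\mathcal A^+}\|w_x-\bar w_x\|^2\le q\Lambda^{-7}$.

On $G[\mathcal A^+\setminus S]$, the vector $\mathcal Lz^{\rm h}$ vanishes. With (D.1), we obtain

$$
\|\mathcal Lz\|\ge\sqrt q\,(1/80-1/500-C\Lambda^{-7/2})\ge\sqrt q/100.\qquad∎
$$

### E Contraction and deletion

**Proof of Lemma 5.4.** Write $\mathcal A=I\sqcup J$. Then $Q=a\Sigma b^\top$, where

$$
a=(I-\widehat U\widehat U^\top)U_I,\qquad b=(I-\widehat V\widehat V^\top)V_J.
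$$

Lemma A.1 gives $\|a\Sigma V_J^\top\|_F\le2e$. Since $\sigma_r(V_J)\ge0.9$ and $\Sigma\succeq I$, we get $\|a\|_F\le\|a\Sigma\|_F\le3e$. The same holds for $b$, and so $\|Q\|_F\le9e^2$.

For a vertex $x$, let $u_x$ be the norm of its row of $a$ or $b$. Let $f_x$ be the norm of its row of $a\Sigma$ or $b\Sigma$. Then

$$
u_x\le\sqrt\nu+\sqrt\omega\le2\sqrt\omega,\qquad\sum_xu_x^2\le\sum_xf_x^2\le18e^2.
$$

For either ordering of the endpoints of an edge, $|Q_{xy}|\le f_xu_y$.

The set $S=\{x:u_x^2>\omega/D\}$ has size at most $18e^2D/\omega\le\Lambda^{-10}n$. Charge an edge with an endpoint $y\notin S$ to its other endpoint. Active degrees are at most $2D$, so these edges contribute at most $2\omega\sum f_x^2$.

Orient the edges inside $S$ with out-degree at most four, and charge each to its tail. They contribute at most $16\omega\sum f_x^2$. The total is at most $324\,\omega e^2$. ∎

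**Proof of Lemma 5.5.** Take $S=\{x\in\mathcal A:\|w_x-\bar w_x\|^2>10^{-4}/n\}$. Lemma A.2 bounds its size. Suppose $x\notin\mathcal B$ has at most seven neighbors that are inactive or lie in $S$. For a unit $\xi\in\mathbb R^r$, compare the vectors

$$
\big(\langle\xi,w_y\rangle\mathbf 1\{y\text{ active}\}\big)_{y\sim x}\qquad\text{and}\qquad\big(\langle\xi,\bar w_y\rangle\big)_{y\sim x}.
$$

The second has squared norm in $[0.88q,1.13q]$. Their squared distance is at most $2D\cdot10^{-4}/n+28\omega\le q/100$. So the first has squared norm in $[q/2,2q]$. Since $\deg x\le2D$, the vertex passes. ∎

**Proof of Theorem 3.2.** (i) Put $E=G[\mathcal A^+]$ and $Z'=Z-P_{\mathcal T(X)}M_{\mathcal A}$. By the least-squares property, $P_EZ'$ is the orthogonal projection of $P_EQ$ onto $P_E\mathcal T(X)$. Lemmas 5.3 and 5.4 give

$$
\|Z'_{\mathcal A^+}\|_F\le100q^{-1/2}\|P_EQ\|_F\le1800\sqrt{\omega/q}\;e\le e/4.
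$$

Projection onto $\mathcal K(\mathcal A^+)$ depends only on $Z_{\mathcal A^+}$ and does not increase the distance to $M_{\mathcal A^+}$. Therefore $e^+\le e/4+9e^2\le e/2$.

(ii) Suppose (3.1) holds through time $t$. Let $S_0,\dots,S_t$ be the sets given by Lemma 5.5, and put $\mathcal S=\mathcal B\cup S_0\cup\dots\cup S_t$. Then

$$
|\mathcal S|\le|\mathcal B|+2\cdot10^5ne_0^2.
$$

List, in order of deletion, the vertices outside $\mathcal S$ that are deleted on the way to $\mathcal A_{t+1}$. Each has at least eight neighbors in $\mathcal S$ or earlier in the list. Thus the first $k$ of them, together with $\mathcal S$, span at least $8k$ edges.

If the list reached length $k=\lfloor|\mathcal S|/3\rfloor+1$, then $8k>2(|\mathcal S|+k)$. By (G2), $|\mathcal S|+k\le\Lambda^{-10}n$, so this contradicts (G1). Hence

$$
|\mathcal A_{t+1}^c|\le\tfrac43|\mathcal S|\le2|\mathcal B|+10^6ne_0^2\le\zeta n.
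$$

Part (i) now gives $e_{t+1}\le e_t/2$, which completes the induction. ∎

### F Expected risk and computation

**Proof of Theorem 3.3.** The events of Theorems 3.1 and 3.2 hold together with probability at least $1-n^{-3}$. On them, the decreasing sets $\mathcal A_t$ stabilize at some $I\sqcup J$, and $X_t$ converges to $M_{I\sqcup J}$.

This limit has rank $r$. Hence $F=U_IH$ and $F'=V_J\Sigma H^{-\top}$ for an invertible $H$. Every system solved in step 3 returns the corresponding row of $UH$ or $V\Sigma H^{-\top}$. So the output is exact outside the unsolved rows and columns.

The sample $\Omega'$ is independent of $I$ and $J$. By Lemma 2.1, each of the at most $\zeta n$ deleted vertices stays unsolved with conditional probability at most $r\exp\{-(1-\zeta\mu r)(d-d_0)\}$. Since $\zeta\mu rd\le1$ and $3\zeta r\le1$, the conditional expected loss is at most $e^{-(d-d_0)}$. On the complementary event, use $R\le1$. ∎

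**Proof of Corollary 3.4.** In general position, any $r$ observations in the recovered columns solve a row, and similarly for columns. Use this in place of Lemma 2.1. In the stated asymptotic regime, $p_0/p\to0$ and $\zeta\to0$. The binomial probability is then $\exp\{-(1-o(1))np\}$. ∎

**Proof of Proposition 6.1.** We have $N=O(\log\Lambda)$. An update uses one singular value decomposition, at most $2n$ deletions, one least-squares problem and one convex projection. By (3.1), the entrywise error after $B$ updates is below $2^{-B-1}$, so rounding is exact on $\mathcal A_B$. The proof of Theorem 3.3 applies with $\mathcal A_B$ in place of the limit set. ∎

### G Lower bounds

**Proof of Theorem 4.1.** Let $m=\lceil1/\nu\rceil$. Since $\mu\ge2$ and $\mu r\le n$, we have $rm\le n$. Choose $r$ disjoint blocks of $m$ columns, and let the columns of $W\in\mathbb R^{n\times r}$ be their normalized indicators. Let $A_0$ consist of the normalized indicators of $r$ disjoint sets of $\lfloor n/r\rfloor$ rows. Its squared row norms are strictly below $2r/n$.

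Put $M=AW^\top$, where $A$ is $\frac32A_0$ plus independent uniform perturbations of its entries. If these are small enough, $M$ always satisfies Assumptions 1 and 2.

Say that row $i$ *misses* block $k$ if it has no observation there. This has probability $\pi=(1-p)^m$. In that case $A_{ik}$ has a continuous conditional law given the data. Any estimator is then almost surely wrong on all $m$ entries of that row and block.

The minimax risk is nonincreasing in $p$, so we may replace $\pi$ by $\min\{\pi,1/(2r)\}$. Let $n_k$ count the rows whose first missed block is $k$. It is binomial with mean at least $n\pi/2$. For each $k$, choose $\min(n_k,m)$ wrong entries in these rows and in block $k$, with distinct rows and columns. No two chosen entries share a row or a column, even across blocks. Hence

$$
nR(\widehat M,M)\ge\sum_k\min(n_k,m).
$$

For nonnegative integers $x$, we have $\min(x,m)\ge x-x(x-1)/(2m)$. So a binomial variable $x$ of mean $\lambda\le m$ has $\mathbb E\min(x,m)\ge\lambda/2$. By monotonicity, the expectation is at least $m/2$ when $\lambda>m$. It follows that

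$$
\mathbb ER\ge\frac r{2n}\min\{n\pi/2,m\}\ge\tfrac14\min\{r\pi,2/\mu\}.
$$

Undoing the replacement of $\pi$, and using $1/\mu\le1/2$, proves the theorem. ∎

**Proof of Theorem 4.2.** The hypotheses give $\Lambda=n^{o(1)}$ and $d_0=o(d)$, so Assumption 3 eventually holds. Since $n^{-3}\le e^{-d}$, the upper bound follows from (3.2). Also $\nu\to0$ and $p\to0$, so $(1-p)^{\lceil1/\nu\rceil}=e^{-(1+o(1))d}$. Finally $1/\mu=e^{-o(d)}$, and Theorem 4.1 gives the lower bound. ∎

**Proof of Corollary 4.3.** Take $d=C'(\kappa)\log(r/\varepsilon)$ with $C'(\kappa)$ large. Since $\mu\le1/\varepsilon$, we have $d_0\le d/2$. For large $C(\kappa)$, Assumption 3 holds and (3.2) is at most $\varepsilon$.

Conversely, suppose $\mathfrak R^*\le\varepsilon$. If $p>1/2$, the sample size already exceeds the claimed order. If $p\le1/2$, then $(1-p)^{\lceil1/\nu\rceil}\ge e^{-4d}$, and Theorem 4.1 forces $re^{-4d}\le4\varepsilon$. As $r/\varepsilon\ge16$, this gives $d\ge\frac18\log(r/\varepsilon)$. The expected sample size is $pn^2=d\mu rn$. ∎

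## References

- Alon, N. and Kahale, N. (1997). A spectral technique for coloring random 3-colorable graphs. *SIAM J. Comput.* 26.
- Candès, E. J. and Recht, B. (2009). Exact matrix completion via convex optimization. *Found. Comput. Math.* 9.
- Candès, E. J. and Tao, T. (2010). The power of convex relaxation: near-optimal matrix completion. *IEEE Trans. Inform. Theory* 56.
- Ding, L. and Chen, Y. (2020). Leave-one-out approach for matrix completion: primal and dual analysis. *IEEE Trans. Inform. Theory* 66.
- Feige, U. and Ofek, E. (2005). Spectral techniques applied to sparse random graphs. *Random Structures Algorithms* 27.
- Gamarnik, D., Li, Q. and Zhang, H. (2017). Matrix completion from $O(n)$ samples in linear time. *COLT*.
- Guédon, O. and Vershynin, R. (2016). Community detection in sparse networks via Grothendieck's inequality. *Probab. Theory Related Fields* 165.
- Hariri, E. (2026). Optimal matrix completion. arXiv:2611.40571.
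- Kelner, J., Li, J., Liu, A., Sidford, A. and Tian, K. (2023). Matrix completion in almost-verification time. *FOCS*.
- Keshavan, R. H., Montanari, A. and Oh, S. (2010). Matrix completion from a few entries. *IEEE Trans. Inform. Theory* 56.
- Király, F. J., Theran, L. and Tomioka, R. (2015). The algebraic combinatorial approach for low-rank matrix completion. *J. Mach. Learn. Res.* 16.
- Klein, T. and Rio, E. (2005). Concentration around the mean for maxima of empirical processes. *Ann. Probab.* 33.
- Liu, B., Wang, J. and Yue, M.-C. (2026). Optimal community recovery by spectrally initialized variational EM in general stochastic block models. arXiv:2610.04376.
- Singer, A. and Cucuringu, M. (2010). Uniqueness of low-rank matrix completion by rigidity theory. *SIAM J. Matrix Anal. Appl.* 31.
- Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.
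- van Handel, R. (2017). On the spectral norm of Gaussian random matrices. *Trans. Amer. Math. Soc.* 369.
- Wei, K., Cai, J.-F., Chan, T. F. and Leung, S. (2020). Guarantees of Riemannian optimization for low rank matrix completion. *Inverse Probl. Imaging* 14.
- Yan, H., Cao, Y., Tong, Y., Zhang, Q., Lu, C., Hu, X. and Zhou, B. (2026). Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.
- Zilber, P. and Nadler, B. (2022). GNMR: a provable one-line algorithm for low rank matrix recovery. *SIAM J. Math. Data Sci.* 4.
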